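\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\DeclareMathOperator*{\avg}{avg}

\title{A short proof of Hoeffding's inequality for weighted sums of exchangeable random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Barber (2024) extended Hoeffding's inequality to arbitrarily weighted sums of $N$ bounded exchangeable random variables, at the cost of a factor $1+\mathcal{O}(\frac{\log N}{N})$ in the variance proxy. We give a short proof of this theorem, with the smaller factor $1+2/N$, by applying the first and second derivative tests to a single function of the weights. No martingale and no earlier concentration inequality is used. Changing the last step gives the factor $N/(N-1)$ for $N\geq 9$, which is optimal when $N$ is even. We also shorten Barber's proof of the companion Bernstein inequality.
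\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $X_1,\dots,X_N\in[-1,1]$ are exchangeable with average $\bar X$, and that $w_1,\dots,w_n$ are real numbers, where $n\leq N$. We are interested in the moment-generating function (MGF) of
\[w_1(X_1-\bar X)+\dots+w_n(X_n-\bar X).\]
For i.i.d.\ variables centered at their common mean, the inequality of \citet{hoeffding1963} says that such a sum is sub-Gaussian with variance proxy $\|w\|_2^2$. \citet{barber2024} proved that exchangeability suffices, provided that the proxy is inflated by a factor which tends to $1$ as $N\to\infty$. \citet{leekim2026} have since reduced this factor.

Both proofs expose the variables one at a time and apply Hoeffding's lemma along a martingale. The resulting bound depends on the order of exposure, and most of the work goes into dealing with that dependence. Barber does so with a matrix pseudoinverse and an average over all orders. Lee and Kim first show that the worst weights take only two values. The argument given here never orders the variables, so this work disappears.

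\begin{quote}
\textbf{Main aims: }We want a proof of Barber's Hoeffding bound that
\begin{itemize}
\item[(a)] Uses only elementary calculus and the effect of swapping two coordinates;
\item[(b)] Loses nothing, for any $N\geq 2$ and any weights; and
\item[(c)] Explains the size of the inflation factor.
\end{itemize}
\end{quote}
The complete proof is in Appendix~\ref{app:hoeffding}.

\paragraph{Notation.} We write $[N]=\{1,\dots,N\}$, $\one=(1,\dots,1)\in\R^N$, and $X=(X_1,\dots,X_N)$. A vector $y\in\R^N$ has mean $\bar y=\frac1N\sum_i y_i$ and variance $\sigma_y^2=\frac1N\sum_i(y_i-\bar y)^2$, and $\avg_{j\in R}y_j$ is its average over a nonempty set $R\subseteq[N]$. Throughout, $N\geq 2$ and
\[H_N=\sum_{k=1}^N\frac1k,\qquad \eps_N=\frac{H_N-1}{N-H_N}.\]
Tail bounds are stated for $w\neq 0$.

\section{Background}\label{sec:background}

\subsection{Barber's Hoeffding bound}
This is the theorem that we set out to prove.

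\begin{theorem}[{\citealp[Theorem 3.1]{barber2024}}]\label{thm:barber}
For exchangeable $X_1,\dots,X_N\in[-1,1]$, weights $w\in\R^n$ with $n\leq N$, and $\lambda\in\R$, the bound
\begin{equation}\label{eqn:mgf}
\EE{\exp\left\{\lambda\sum_{i=1}^n w_i(X_i-\bar X)\right\}}\leq\exp\left\{\frac{c\lambda^2}{2}\|w\|_2^2\right\}
\end{equation}
holds with $c=1+\eps_N$. With the same $c$, for every $\delta\in(0,1)$,
\begin{equation}\label{eqn:tail}
\PP{\sum_{i=1}^n w_i(X_i-\bar X)\geq\|w\|_2\sqrt{2c\log(1/\delta)}}\leq\delta.
\end{equation}
\end{theorem}

For any $c>0$, \eqref{eqn:tail} follows from \eqref{eqn:mgf} by Markov's inequality with $\lambda=\sqrt{2\log(1/\delta)/c}\,/\|w\|_2$. So only \eqref{eqn:mgf} needs proof.

\subsection{How much inflation is necessary?}
Letting $\lambda\to0$ in \eqref{eqn:mgf} shows that the variance of the sum can be at most $c\|w\|_2^2$. This gives the following lower bound, due to \citet[Proposition 1]{leekim2026}.

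\begin{example}\label{ex:lower}
Let $w=(1,-1)$, and let $X$ be a uniformly random arrangement of $\lceil N/2\rceil$ entries $+1$ and $\lfloor N/2\rfloor$ entries $-1$. Then $\EE{X_1X_2}$ equals $-\frac1{N-1}$ for even $N$ and $-\frac1N$ for odd $N$. Since $\operatorname{Var}(X_1-X_2)=(1-\EE{X_1X_2})\|w\|_2^2$, the bound \eqref{eqn:mgf} requires $c\geq\frac N{N-1}$ for even $N$ and $c\geq\frac{N+1}{N}$ for odd $N$.
\end{example}

\section{Main results}\label{sec:main}

\subsection{A Hoeffding bound with factor $1+2/N$}

\begin{theorem}\label{thm:main}
In the setting of Theorem~\ref{thm:barber}, the bounds \eqref{eqn:mgf} and \eqref{eqn:tail} hold with $c=1+2/N$.
\end{theorem}

This contains Theorem~\ref{thm:barber}. Indeed, $(k-1)(k-2)\geq0$ for every integer $k$, so
\[H_N\geq\sum_{k=1}^N\frac{6}{(k+1)(k+2)}=\frac{3N}{N+2},\]
which rearranges to $\eps_N\geq 2/N$. The inequality is strict for $N\geq3$.

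The idea of the proof is to choose weights that violate \eqref{eqn:mgf} as badly as possible, and to tilt the law of $X$ by those weights. The second derivative test produces two coordinates with different weights whose covariance is at least $-c/N$. The first derivative test and a swap show that this covariance is at most about $-(c-1)$. The two statements conflict once $c-1$ exceeds roughly $1/N$, which accounts for the size of the inflation, as in aim (c).

\subsubsection{The optimal factor for large $N$}
The quantities $c/N$ and $c-1$ are equal at $c=N/(N-1)$. Apart from a few small values of $N$, the proof reaches this threshold exactly.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:barber}, if $N\geq9$, then \eqref{eqn:mgf} and \eqref{eqn:tail} hold with $c=N/(N-1)$.
\end{theorem}

By Example~\ref{ex:lower}, this is the best constant in \eqref{eqn:mgf} for every even $N\geq10$. For general $N$ the best constant is $1+1/N+\mathcal{O}(N^{-2})$. This answers a question of \citet{leekim2026}, who had confined the coefficient of $1/N$ to the interval $[1,3/2]$.

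\subsection{The Bernstein bound}
Barber's paper also has a variance-sensitive inequality. We prove it, with the same constants, in Appendix~\ref{app:bernstein}. That proof is a shortened form of Barber's own and does not use the new method.

\begin{theorem}[{\citealp[Theorem 3.3]{barber2024}}]\label{thm:bernstein}
In the setting of Theorem~\ref{thm:barber}, put
\[v=(1+\eps_N)(\sigma_X^2+4\eps_N)\|w\|_2^2,\qquad b=\tfrac23(1+\eps_N)\|w\|_\infty.\]
Whenever $b|\lambda|<1$,
\[\EE{\exp\left\{\lambda\sum_{i=1}^n w_i(X_i-\bar X)-\frac{\lambda^2v}{2(1-b|\lambda|)}\right\}}\leq1.\]
Moreover, for every $\delta\in(0,1)$,
\[\PP{\sum_{i=1}^n w_i(X_i-\bar X)\geq\sqrt{2v\log(1/\delta)}+b\log(1/\delta)}\leq\delta.\]
\end{theorem}

\section{Related work}\label{sec:related}

\subsection{Existing proofs for weighted sums}

\paragraph{The martingale proof.}
\citet{barber2024} starts from a supermartingale of \citet{waudby2020} for sampling without replacement. The weights are transformed by the pseudoinverse of a matrix that encodes sequential centering. The resulting inequalities are then averaged over all permutations, and the average of the conjugated pseudoinverses produces $\eps_N$. \citet{chengbarber2026} carry the permutation-averaging approach over to tensors and to matrix-valued data.

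\paragraph{The two-level proof.}
The closest work to ours is that of \citet{leekim2026}, who obtain $c=1+\frac{3}{2N}+\mathcal{O}(N^{-2})$. To first order this lies between Theorems~\ref{thm:main} and~\ref{thm:sharp}. They reduce to sign vectors by convexity and then maximize the MGF over a sphere of weights. Lagrange multipliers and a Hermite interpolation lemma show that a maximizer takes at most two values. A martingale bound for the hypergeometric distribution finishes the proof.

Our Step~1 is their reduction to sign vectors, and the use of first and second order conditions at an extremal weight vector also appears in their proof. The difference is that we maximize the deficit in \eqref{eqn:mgf} itself, with no constraint. The optimality conditions then involve $c$ and are contradictory on their own. There are no extremizers to classify, and no hypergeometric bound is needed afterwards.

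\subsection{Additional related work}
Comparing a configuration with its image under a transposition is the basic move in the exchangeable pairs approach to concentration \citep{chatterjee2007}. We use it for just one pair of coordinates. The two scalar inequalities that we need are known: \eqref{eqn:wilker} is a hyperbolic inequality of Wilker type (see, e.g., \citealp{yang2013}), and \eqref{eqn:lambert} is a truncation of Lambert's continued fraction. Each is proved below by a power series expansion.

\section{Discussion}\label{sec:discussion}
We have seen that the Hoeffding bound for exchangeable variables can be proved by examining two coordinates at a single extremal weight vector. Some questions remain. Theorem~\ref{thm:sharp} does not cover $N\leq 8$, and for odd $N\geq9$ it leaves a gap of $\frac{1}{N(N-1)}$ to the lower bound. Also, the reduction to sign vectors does not preserve $\sigma_X^2$, so the method does not directly give a Bernstein bound. It would be interesting to know whether a variant of it can remove the logarithm from $\eps_N$ in Theorem~\ref{thm:bernstein}.

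\appendix

\section{Proof of the Hoeffding bound}\label{app:hoeffding}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After padding $w$ with zeros and absorbing $\lambda$ into it, we may take $n=N$ and $\lambda=1$. The value of $c>0$ plays no role until Step~4.

\medskip\noindent\emph{Step 1: reduce to signs.}
By exchangeability, the left side of \eqref{eqn:mgf} equals $\EE{\Phi(X)}$, where $\Phi(x)$ is the average of $\exp\{\sum_i w_i(x_{\pi(i)}-\bar x)\}$ over all permutations $\pi$. Since $\Phi$ is convex, its maximum on $[-1,1]^N$ is attained at a vertex. So we may assume that $X$ is a uniformly random permutation of a fixed vector in $\{\pm1\}^N$. In particular, $\bar X$ is a constant.

\medskip\noindent\emph{Step 2: apply the derivative tests.}
The smooth function
\[F(w)=\log\EE{e^{w^\top(X-\bar X\one)}}-\frac c2\|w\|_2^2\]
tends to $-\infty$ as $\|w\|_2\to\infty$, so it has a maximizer $w$. As $F(0)=0$, it is enough to rule out $w\neq0$. Let $Q$ be the law of $X$ reweighted in proportion to $e^{w^\top X}$, and let $m$ and $\Sigma$ be the mean and covariance matrix of $Q$. The conditions $\nabla F(w)=0$ and $\nabla^2F(w)\preceq0$ read
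\[m=\bar X\one+cw,\qquad \Sigma\preceq c\,\mathbf{I}.\]
Because $\sum_iX_i$ is constant, we have $\bar m=\bar X$, hence $\sum_iw_i=0$, and we also have $\Sigma\one=0$. Therefore
\[\sum_{i<j}(-\Sigma_{ij})(w_i-w_j)^2=w^\top\Sigma w\leq c\|w\|_2^2=\sum_{i<j}\frac cN(w_i-w_j)^2.\]
If $w\neq0$, then $w$ is not constant, and so some pair $i,j$ satisfies
\begin{equation}\label{eqn:pair}
d:=w_i-w_j>0\qquad\text{and}\qquad-\Sigma_{ij}\leq c/N.
\end{equation}

\medskip\noindent\emph{Step 3: swap the two coordinates.}
Let $p=Q\{X_i=1,X_j=-1\}$ and $q=Q\{X_i=-1,X_j=1\}$, and put $s=2(p+q)\leq 2$. Swapping coordinates $i$ and $j$ shows that $p=e^{2d}q$, so
\[cd=m_i-m_j=2(p-q)=s\tanh d.\]
Also $\mathbb{E}_Q[X_iX_j]=1-s$ and $m_im_j\geq-(m_i-m_j)^2/4$. Thus
\begin{equation}\label{eqn:swap}
s=c\,d\coth d\in[c,2]\qquad\text{and}\qquad-\Sigma_{ij}\geq s-1-\frac{c^2d^2}{4}.
\end{equation}

\medskip\noindent\emph{Step 4: compare.}
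For $d>0$, the number $u=d\coth d$ satisfies
\begin{equation}\label{eqn:wilker}
d^2<(u-1)(u+2),
\end{equation}
because the right side minus the left, multiplied by $\sinh^2d$, is
\[d^2+\frac d2\sinh 2d-\cosh 2d+1=\sum_{k\geq3}\frac{k-2}{2}\cdot\frac{(2d)^{2k}}{(2k)!}>0.\]
Since $s=cu$, this says $c^2d^2<(s-c)(s+2c)$. Now take $c=1+2/N$. By \eqref{eqn:swap},
\[-\Sigma_{ij}>s-1-\frac{(s-c)(s+2c)}4=\frac{c(c-1)}2+\frac{(2-s)(s+c-2)}4\geq\frac{c(c-1)}{2}=\frac cN,\]
where the second inequality uses $1\leq c\leq s\leq2$. This contradicts \eqref{eqn:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Run Steps 1--3 with $c=N/(N-1)\in(1,9/8]$, so that $c/N=c-1$. With $u=d\coth d$, the relations \eqref{eqn:pair} and \eqref{eqn:swap} give $u\leq2/c$ and $u-1\leq cd^2/4$. In place of \eqref{eqn:wilker} we use
\begin{equation}\label{eqn:lambert}
d^2(6-u)<15(u-1),
\end{equation}
which holds because the right side minus the left, multiplied by $\sinh d$, is
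\[d(15+d^2)\cosh d-(15+6d^2)\sinh d=\sum_{k\text{ odd}}(k-1)(k-3)(k-5)\frac{d^k}{k!}>0.\]
Together these give $6-2/c<15c/4$, that is, $15c+8/c>24$. But $15c+8/c$ is increasing on $[1,9/8]$ and equals $1727/72<24$ at $c=9/8$, a contradiction.
\end{proof}

\section{Proof of the Bernstein bound}\label{app:bernstein}

The average over orderings in this proof is Barber's. We replace the supermartingale built from conditional variances by an exact product identity, and the matrix calculation by a count.

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
Pad $w$ so that $n=N$, and condition throughout on the multiset of values of $X$. Then $v$ is constant, and $Y=X-\bar X\one$ is a uniformly random permutation of a fixed vector. Put $a=(1+\eps_N)\lambda w$ and $\gamma=\frac{1}{2(1-b|\lambda|)}$. Since $k!\geq2\cdot3^{k-2}$ for $k\geq2$, we have $e^t\leq1+t+\gamma t^2$ whenever $|t|\leq2\|a\|_\infty=3b|\lambda|$.

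Fix an ordering of $[N]$, and let $R_i$ consist of $i$ and all later indices. The values at the indices before $i$ determine the multiset $(Y_j)_{j\in R_i}$, and given those values, $Y_i$ is a uniform draw from it. Integrating out the factors from last to first gives
\[\EE{\prod_{i=1}^N\frac{e^{a_iY_i}}{\avg_{j\in R_i}e^{a_iY_j}}}=1.\]
Bounding each denominator by $e^t\leq1+t+\gamma t^2$ and then by $1+z\leq e^z$, we get
\[\EE{\exp\sum_{i=1}^N\Big\{a_iY_i-\avg_{j\in R_i}\big(a_iY_j+\gamma a_i^2Y_j^2\big)\Big\}}\leq1.\]
Under a uniformly random ordering, $|R_i|$ is uniform on $[N]$. The average over $R_i$ therefore gives expected weight $H_N/N$ to $i$, and by symmetry it shares the rest equally among the other indices. So for any $y\in\R^N$, the mean of $\avg_{j\in R_i}y_j$ over orderings is $(\bar y+\eps_Ny_i)/(1+\eps_N)$. Averaging the last display over orderings and applying Jensen's inequality,
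\[\EE{\exp\left\{\frac1{1+\eps_N}\sum_{i=1}^N\Big(a_iY_i-\gamma a_i^2(\sigma_X^2+\eps_NY_i^2)\Big)\right\}}\leq1.\]
As $Y_i^2\leq4$, the exponent is at least $\lambda w^\top Y-\gamma\lambda^2v$, which proves the MGF bound. For the tail bound, apply Markov's inequality, still conditionally, with $1/\lambda=b+\sqrt{v/(2\log(1/\delta))}$. Taking expectations removes the conditioning from both bounds.
\end{proof}

\end{document}
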